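\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\zdz}{z\partial_z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{TERP-structures which are pure and polarized on annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By results of Hertling, Sevenheck and Mochizuki, mixed TERP-structures are those whose rescalings are pure and polarized on a whole punctured disc. We show that a sequence of annuli is enough, and we bound the width which is needed. For a TERP-structure which is not mixed, the intervals of the scale $R$ on which it is pure and polarized have length $O(R)$, $O(R^{1-s})$ or $O(1)$, or do not occur at all for large $R$. The case is determined by the formal structure and the Stokes structure, and $s$ is a slope. Examples show that the bounds are of optimal order when no ramification is required, and for $s=1/2$. In particular, the radial semi-simple $tt^*$ solutions of any rank which are not mixed stay regular and positive only on intervals of bounded length.
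\end{abstract}

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification.} 14D07, 34M40, 34M56, 53C07\\
Keywords: TERP-structures, nilpotent orbits, $tt^*$ geometry, Stokes structures, isomonodromic deformations}

\tableofcontents

\section{Introduction}\label{c1}

TERP-structures were defined by Hertling \cite{He} in order to describe the $tt^*$ geometry of Cecotti and Vafa \cite{CV1}\cite{CV2}. Such a structure consists of a holomorphic bundle $H$ on $\C$, a connection $\nabla$ with a pole of order at most two at $0$, a flat real structure on $\C^*$ and a flat pairing $P$ of opposite fibres. The real structure gives an anti-linear map $\tau$ over $z\mapsto1/\bar z$, which extends $H$ to a bundle $\widehat H$ on $\PP^1$. One calls $H$ pure if $\widehat H$ is trivial, and polarized if moreover the hermitian form $h=P(-,\tau-)$ on its global sections is positive definite.

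These two properties are sensitive to a rescaling of $z$. For $R>0$ let $H^R$ be the pull back of $H$ by $z\mapsto z/R$, and put
$$\Omega(H)=\{R>0\mid H^R\text{ is pure and polarized}\}.$$
This set is open. For a complex scaling factor only the absolute value matters \cite[lemma 4.4]{HS}, so an interval in $\Omega(H)$ stands for an annulus. One says that $H$ induces a nilpotent orbit if $\Omega(H)$ contains a half line.

Let $n$ be the rank of $H$, let $u_1,\dots,u_l$ be the different eigenvalues of the pole part, with multiplicities $n_1,\dots,n_l$, and let $\delta=\min_{i\ne j}|u_i-u_j|$. The structure is semi-simple if $l=n$. Formally at $0$ there is a splitting
\begin{equation}\label{formal}
H\cong\bigoplus_{j=1}^l e^{-u_j/z}\otimes H_j ,
\end{equation}
in which each $H_j$ has nilpotent pole part. The largest slope of the $H_j$ is a rational number $s\in[0,1)$, and $H$ requires no ramification iff $s=0$. In that case the $H_j$ are the regular singular pieces, and we put
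$$\beta_j=\Big(\sum_\lambda(\log|\lambda|)^2\Big)^{1/2},$$
where $\lambda$ runs through the $n_j$ eigenvalues of the monodromy of $H_j$. A TERP-structure is mixed if $s=0$, if real structure and Stokes structure are compatible, and if all $H_j$ induce polarized mixed Hodge structures \cite[definition 9.1]{HS}.

Hertling and Sevenheck conjectured that, for $s=0$, being mixed is equivalent to inducing a nilpotent orbit. They proved this in the regular singular case, and they proved in general that a mixed TERP-structure induces a nilpotent orbit \cite[theorems 6.6 and 9.3]{HS}. Mochizuki deduced the converse from his theory of wild harmonic bundles \cite[corollary 8.15]{Mo1}. That theory needs a harmonic metric on a whole punctured disc. For a structure which is not mixed, it shows that purity or polarization fails at arbitrarily large $R$, but it does not say how often. Precise information is available in the semi-simple case of rank two, from the asymptotics of the radial sinh-Gordon equation (\cite[ch.~11]{IN}, see also \cite{GH}\cite{MY}). Our main result treats all TERP-structures.

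\begin{theorem}\label{main}
Let $H$ be a TERP-structure which is not mixed. There are constants $R_0$ and $C$ such that the following holds for the intervals $[a,b]\subset\Omega(H)$ with $a\ge R_0$.
\begin{enumerate}
\item If $s>0$, then $b-a\le C\,a^{1-s}$.
\item If $s=0$ and real structure and Stokes structure are not compatible, then $b-a\le2L_0$, where $L_0$ depends only on the characteristic polynomial of the pole part. If $H$ is semi-simple, then $b-a\le C_n/\delta$, where $C_n$ depends only on the rank.
\item If $s=0$, the two structures are compatible and $\beta_j>0$ for some $j$, then
$$b\le e^{\ell_j}a+C,\qquad\text{where}\quad \ell_j=\frac{2\pi^2}{\beta_j}\sqrt{\frac{n_j^3-n_j}{12}} .$$
\item In the remaining case there is no such interval, that is, $\Omega(H)$ is bounded.
\end{enumerate}
\end{theorem}

Together with \cite[theorem 9.3]{HS} this gives the following form of the correspondence.

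\begin{corollary}\label{cor}
\begin{enumerate}
\item A TERP-structure $H$ is mixed iff $\Omega(H)$ contains intervals $[a,b]$ with $a\ge1$ and $b/a$ arbitrarily large.
\item Suppose that $s=0$ and that all $\beta_j$ vanish, as they do in the semi-simple case. Then $H$ is mixed iff $\Omega(H)$ contains intervals of length $>2L_0$ arbitrarily far out.
\item Suppose in addition that real structure and Stokes structure are compatible. Then $H$ is mixed iff $H^{R_k}$ is pure and polarized for one sequence $R_k\to\infty$.
\end{enumerate}
\end{corollary}

Chapter \ref{c7} shows to what extent theorem \ref{main} is optimal. The constant $\ell_j$ in part 3 is attained in every rank $\ge2$. The bound in part 2 cannot be replaced by one which tends to zero. The exponent in part 1 is attained for $s=1/2$. Furthermore, no condition on the measure of $\Omega(H)$ can take the place of the conditions on intervals: there are structures which are not mixed and for which the complement of $\Omega(H)$ is discrete. We do not determine the best value of $L_0$, and we have no examples for the other slopes.

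The central step is the following statement, which involves a single interval of fixed length.

\begin{theorem}\label{reduction}
There is a number $L_0$, depending only on the characteristic polynomial of the pole part, with the following property. For every $H$ which requires no ramification there is $R_0$ such that, if $R\ge R_0$ and $[R-L_0,R+L_0]\subset\Omega(H)$, then real structure and Stokes structure are compatible and $R\in\Omega(H_j)$ for all $j$.
\end{theorem}

Chapter \ref{c2} contains a priori estimates on an interval in $\Omega(H)$. They are radial forms of Simpson's main estimate \cite{Si} and of the estimates of Mochizuki \cite{Mo2} and of Sagman and Smillie \cite{SS} for large Higgs fields. The constant $\ell_j$ comes from the curvature bound for nilpotent Higgs fields with which Li \cite{Li} compared translation lengths on compact surfaces. Chapter \ref{c3} adds the formal structure and proves part 1 of theorem \ref{main}. Fractional exponents of a related kind occur in Schulz's work on nilpotent Higgs bundles \cite{Sch}.

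In chapter \ref{c4} we control the flat sections up to factors $e^{\varepsilon R}$, with respect to a metric on the regular singular pieces which depends on $R$. The difficulty is to compare this metric with a fixed one. It cannot be followed from $R=1$ on, since $H^R$ may be indefinite or not pure on the way. In the semi-simple case the pairing $P$ solves the problem. In general we show that every approximate symmetry of the monodromy data is almost unitary, and we then apply a lemma on semi-algebraic group actions (chapter \ref{c5}). Chapter \ref{c6} proves part 4 by showing that the iterative solution of the Riemann boundary value problem of \cite{Du}\cite{CV2} cannot oscillate. The theory of wild harmonic bundles is not used.

\medskip
\textbf{Notations:} For a matrix $X$, we write $X^{tr}$ for the transpose, $X^*$ for the adjoint and $|X|$ for the Hilbert--Schmidt norm. We put $u_{ij}=u_i-u_j$ and $\kappa=12/(n^3-n)$; the estimates involving $\kappa$ are trivial for $n=1$. Positive constants $c,C$ may change from line to line. A twist by $z^{-w/2}$ affects neither $\Omega(H)$ nor the hypotheses above, so we assume that the weight $w$ is $0$.

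\section{The rescaling flow}\label{c2}

On $\Omega(H)$ the family $H^R$ is governed by a system of ordinary differential equations, the radial $tt^*$ equations. We recall it and derive the estimates which depend only on the length of an interval of existence. A prime denotes the derivative with respect to $t=\log R$.

\begin{lemma}\label{flow}
On each component of $\Omega(H)$ there is a smooth family of $\tau$-real orthonormal bases $\omega$ of the global sections of $\widehat{H^R}$ such that $\nabla_{\zdz}\omega=\omega A$ with
\begin{gather}
A=U/z-Q-zU^*,\qquad U=U^{tr},\qquad Q=Q^*=-Q^{tr},\label{conn}\\
U'=U+[Q,U],\qquad Q'=2[U,U^*].\label{ode}
\end{gather}
The component is a maximal interval of existence for \eqref{ode}. Every pair $(U,Q)$ as in \eqref{conn} comes from a polarized pure TERP-structure.
\end{lemma}

\begin{proof}
In a real orthonormal basis we have $P(v,\tilde v)(z)=v(z)^{tr}\tilde v(-z)$ and $\tau v(z)=\overline{v(1/\bar z)}$, and \eqref{conn} follows from \cite[lemma 3.6]{HS}. Conversely, these formulas define a polarized pure TERP-structure for any such pair.

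Write $\nabla_{\partial_t}\omega=\omega A_1$. As the family is a pull back by $z/R$, the matrix $A+A_1$ is holomorphic at $0$. The flatness of $\tau$ and $P$ then gives $A_1=-U/z+A_0-zU^*$ with $A_0$ real and skew. An orthogonal change of basis removes $A_0$, and $A'-\zdz A_1+[A_1,A]=0$ becomes \eqref{ode}. If the solution extends to a larger interval, it defines a flat family of polarized pure TERP-structures there. Since $A+A_1$ is holomorphic at $0$, parallel transport along $\zdz+\partial_t$ identifies this family with $H^R$.
\end{proof}

The matrix $V=e^{-t}U$ is conjugate to the pole part of $H$. If $X$ is a polynomial in $V$ with constant coefficients, then $[U,X]=0$, and \eqref{ode} gives
\begin{equation}\label{convex}
X'=[Q,X],\qquad (|X|^2)''=4|[Q,X]|^2+4|[U^*,X]|^2 .
\end{equation}
Put $f=|V|^2-\sum_jn_j|u_j|^2$. If $D$ is the diagonal part of a Schur form of $V$, then $D$ is normal and $f=|V-D|^2$. Henrici's inequality \cite{Hen} states that
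\begin{equation}\label{henrici}
|[V,V^*]|^2\ge\kappa f^2 .
\end{equation}

Now suppose that $[R-L,R+L]\subset\Omega(H)$ with $0<L\le R/2$. We put
$$\mu=R/L,\qquad\sigma=\mu(t-\log R),\qquad q=Q/\mu,\qquad\varpi=Le^{\sigma/\mu},$$
and denote $d/d\sigma$ by a dot. For $|\sigma|\le1/2$ the solution exists, $L/2\le\varpi\le2L$, and
\begin{equation}\label{nahm}
\dot V=[q,V],\qquad\dot q=2\varpi^2[V,V^*].
\end{equation}

\begin{lemma}\label{apriori}
With a constant $C$ depending only on $n$, we have $|V-D|\le C/L$ and $|q(\sigma)-q(0)|\le C$ for $|\sigma|\le1/4$. At some point of this interval, $|[q,V]|\le C/L$.
\end{lemma}

\begin{proof}
By \eqref{convex} and \eqref{henrici},
$$\ddot f\ge4|[q,V]|^2+L^2|[V,V^*]|^2\ge\kappa L^2f^2 .$$
The function $f_1=6\kappa^{-1}L^{-2}(1/4-\sigma^2)^{-2}$ satisfies $\ddot f_1\le\kappa L^2f_1^2$ and is infinite at $\pm1/2$. Hence $f-f_1$ has no positive maximum, and $f\le C/L^2$ for $|\sigma|\le1/3$. Integrating the first inequality against a cutoff function, we obtain
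$$\int_{-1/4}^{1/4}\big(|[q,V]|^2+L^2|[V,V^*]|^2\big)\,d\sigma\le C/L^2 .$$
With \eqref{nahm} this gives the other two claims.
\end{proof}

\begin{proposition}\label{regsing}
Let $H$ be regular singular with $\beta=\beta_1>0$. If $[a,b]\subset\Omega(H)$, then $\log(b/a)\le2\pi^2/(\beta\sqrt\kappa)$.
\end{proposition}

\begin{proof}
Here $U$ is nilpotent. On the circle $z=e^{i\theta}$, flat sections satisfy $dv/d\theta=-iAv$. The hermitian part $i(zU^*-U/z)$ of $-iA$ has norm $\sqrt2|U|$, because $\tr U^2=0$. So the monodromy moves the base point of $GL(n,\C)/U(n)$ by at most $2\pi\sqrt2|U|$. This distance is the euclidean norm of the logarithms of its singular values, which is at least $\beta$ by Weyl's inequalities. Thus $\beta\le2\pi\sqrt2|U|$ on $\Omega(H)$.

By \eqref{convex}, \eqref{henrici} and $|f'|\le2|[Q,V]||V|$ we have $(\log|U|^2)''\ge4\kappa|U|^2$. Put $\ell=\log(b/a)$ and $t_0=\log\sqrt{ab}$. Equality holds for the function $\pi^2/\big(2\kappa\ell^2\cos^2(\pi(t-t_0)/\ell)\big)$, which is infinite at both ends. The maximum principle gives $|U(t_0)|^2\le\pi^2/(2\kappa\ell^2)$, and the claim follows.
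\end{proof}

\section{Formal structure and ramification}\label{c3}

Lemma \ref{apriori} does not bound $Q$ itself. In this chapter we use the splitting \eqref{formal} to obtain such a bound when $s=0$, and to bound the length of the interval when $s>0$.

Let $p_j$ be the spectral projector of $V$ for $u_j$, and let $N=V-\sum u_jp_j$. These are polynomials in $V$ whose coefficients depend only on the characteristic polynomial. In the basis $\omega$, the projector of \eqref{formal} onto the $j$-th summand is a flat formal series $\hat p_j=\sum_{i\ge0}p_{j,i}z^i$ with $p_{j,0}=p_j$. With $p_{j,-1}=0$, flatness and idempotence read
\begin{equation}\label{rec}
\begin{aligned}
{}[V,p_{j,i+1}]&=R^{-1}\big([Q,p_{j,i}]-i\,p_{j,i}\big)+[V^*,p_{j,i-1}],\\
p_jp_{j,i+1}+p_{j,i+1}p_j-p_{j,i+1}&=-\sum_{0<a\le i}p_{j,a}\,p_{j,i+1-a}.
\end{aligned}
\end{equation}
The second equation determines the two diagonal blocks of $p_{j,i+1}$ with respect to $p_j$ and $1-p_j$. The first determines the other two blocks, because on these $\ad V$ is invertible and its inverse is a fixed polynomial in $\ad V$.

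If $s=0$, the criterion of G\'erard and Levelt \cite{GL} says that $\Lambda^{(j)}=\sum_{i<n}\nabla_{\zdz}^iH_j$ is stable under $\nabla_{\zdz}$. Since the pole has order at most two,
\begin{equation}\label{GL}
z^{n-1}\Lambda^{(j)}\subset H_j\subset\Lambda^{(j)} .
\end{equation}
The characteristic polynomial $\chi_j$ of $\nabla_{\zdz}$ on $\Lambda^{(j)}/z^n\Lambda^{(j)}$ is therefore monic of degree $nn_j$ and satisfies $\chi_j(\nabla_{\zdz})H_j\subset zH_j$.

\medskip
\textbf{Convention:} Two proofs below proceed by contradiction. They start from TERP-structures $H^{(k)}$, $k=1,2,\dots$, each of which violates an assertion at arbitrarily large $R$. We then choose such values $R_k\ge2k$ so large that any finitely many given constants attached to $H^{(k)}$ are at most $\log R_k$. The index $k$ is suppressed, subsequences are taken freely, and $o(\cdot)$ refers to $k\to\infty$.

\begin{lemma}\label{Qsmall}
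For every $\varepsilon>0$ there is $L$, depending only on $\varepsilon$ and the characteristic polynomial of the pole part, with the following property. If $s=0$, if $R$ is large in terms of $H$ and $\varepsilon$, and if $[R-L,R+L]\subset\Omega(H)$, then $|Q|\le\varepsilon R$ at $R$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $L=k$. By lemma \ref{apriori}, $Q$ varies by $o(R)$ for $|\sigma|\le1/4$, and at some point of this interval $|[Q,V]|=o(R)$. It suffices to prove $|Q|=o(R)$ at that point, which we call $R$ again.

Put $M=\max(R,|Q|)$ and $y=zM/R$. Then
$$M^{-1}\nabla_{\zdz}=M^{-1}y\partial_y+V/y-Q/M-(R/M)^2yV^* .$$
We may assume that $(R/M)^2\to m$, that $V$ tends to a normal matrix $\sum u_je_j$ with orthogonal projectors $e_j$, and that $Q/M$ tends to a hermitian matrix $Q_\infty$. This matrix commutes with the $e_j$. Induction in \eqref{rec} shows that $\hat p_j$, as a series in $y$, tends coefficientwise to $e_j$.

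The operator $M^{-nn_j}\chi_j(\nabla_{\zdz}-Ru_j/z)\hat p_j$ maps constant vectors to series divisible by $y$. The coefficients of $\chi_j$ are $o(M)$. So in the limit $(-Q_\infty-my\bar u_j)^{nn_j}e_j$ is divisible by $y$ for all $j$. Hence $Q_\infty=0$, which means $|Q|=o(R)$.
\end{proof}

For $s>0$ we will not bound $Q$. We show instead that it almost commutes with everything else, and that it can then be ignored.

\begin{lemma}\label{smooth}
Let $1\le L\le R/2$ and $[R-L,R+L]\subset\Omega(H)$. Let $X$ be one of $p_j$, $LN$ and $L(p_j-p_j^*)$. Then at $R$ we have $|(\ad q)^mX|\le C_m$ for all $m\ge0$, where $C_m$ is independent of $R$ and $L$.
\end{lemma}

\begin{proof}
By lemma \ref{apriori}, $p_j$ and $LN$ are bounded for $|\sigma|\le1/4$. In an orthonormal basis $p_j=\left(\begin{smallmatrix}1&\alpha\\0&0\end{smallmatrix}\right)$. The matrix $(1-p_j)p_j^*p_j$ has $\alpha^*$ as its lower left block, and it is recovered from $[V,p_j^*]$ by inverting $\ad V$. Thus $|\alpha|\le C|[V,p_j^*]|=C|[V^*,p_j]|$. By \eqref{convex}, the bounded function $|\alpha|^2=|p_j|^2-n_j$ has second $\sigma$-derivative at least $cL^2|\alpha|^2$. Hence
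\begin{equation}\label{decouple}
|p_j-p_j^*|\le Ce^{-cL}\qquad\text{for }|\sigma|\le1/5 .
\end{equation}

Make every matrix a function of two variables $(\sigma,\theta)$ by conjugating it with the unitary matrix $e^{i\theta q(0)}$. For $X=p_j$ and $X=LN$ we get
$$(\partial_\sigma+i\partial_\theta)X=[b,X],\qquad b=q-q(0)=\int_0^\sigma2\varpi^2[V,V^*]\,d\sigma .$$
Both $X$ and $b$ are bounded. The interior estimates for the Cauchy--Riemann operator bound $X$ in $C^{0,1/2}$, and they bound it in $C^{m+1,1/2}$ in terms of the $C^{m,1/2}$ norms of $X$ and $b$. We use them on decreasing squares around $(0,0)$, all of which contain a fixed one. A first induction shows that every derivative of $X$ is bounded by a power of $L$. By interpolation with \eqref{decouple}, every derivative of $p_j-p_j^*$ is exponentially small in $L$. Now
$$[V,V^*]=[N,N^*]+\sum_ju_j[p_j-p_j^*,N^*]-\sum_j\bar u_j[V,p_j-p_j^*].$$
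So the $C^{m,1/2}$ norm of $b$ is bounded in terms of those of the $p_j$ and $LN$, uniformly in $L$. A second induction bounds all derivatives uniformly. At $(0,0)$ we have $\partial_\theta=i\ad q$.
\end{proof}

\begin{lemma}\label{valuation}
Let $\cO$ be a valuation ring with fraction field $\mathbf k$. Let $\hbar\in\cO$, let $q=\mathrm{diag}(q_1,\dots,q_n)$ with $q_i\in\mathbf k$, and let $b$ be a matrix of Laurent series in $y$ such that $(q_i-q_j)^mb_{ij}$ has coefficients in $\cO$ for all $i,j$ and all $m\ge0$. Let $a\ge1$ be an integer. If a $\mathbf k[[y]]$-lattice $\Lambda\subset\mathbf k((y))^n$ is stable under $\Theta=y^a(\hbar y\partial_y-q+b)$, then the characteristic polynomial $\chi$ of $\Theta$ on $\Lambda/y\Lambda$ has coefficients in $\cO$.
\end{lemma}

\begin{proof}
We use induction on $n$. Adding a scalar to $q$ changes neither stability nor $\chi$, so let $q_1=0$. Let $M$ be an entry of $q$ of smallest valuation. Then $\Theta$ is defined over the valuation ring $\cO'=\cO[M]$. Let $\Lambda'$ consist of the elements of $\Lambda$ with coefficients in $\cO'$. For large $K$ it lies between $y^K\cO'[[y]]^n$ and $y^{-K}\cO'[[y]]^n$, and it gives a saturated submodule, hence a direct summand, of their quotient. So $\Lambda'/y\Lambda'$ is a free $\cO'$-module of rank $n$ which spans $\Lambda/y\Lambda$, and $\chi$ has coefficients in $\cO'$. If $M\in\cO$, we are done.

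Otherwise the maximal ideal of $\cO'$ is $\mathfrak p=\bigcap_mM^{-m}\cO\subset\cO$. The image of $\Lambda'$ over the field $\cO'/\mathfrak p$ is a stable lattice, with characteristic polynomial $\chi\bmod\mathfrak p$. Divide the indices into two classes according to whether $q_i/M$ is a unit of $\cO$ or not. Both classes are nonempty. For $i,j$ in different classes, $(q_i-q_j)/M$ is a unit, so $b_{ij}\equiv0\bmod\mathfrak p$. Thus the reduced operator is a direct sum. Intersecting the lattice with one summand and projecting it to the other, we factor $\chi\bmod\mathfrak p$ into two polynomials. The induction hypothesis applies to both, with the valuation ring $\cO/\mathfrak p$. As $\mathfrak p\subset\cO$, the claim follows.
\end{proof}

\begin{theorem}\label{ramified}
Let $s>0$. There is $C$ such that $[R-L,R+L]\subset\Omega(H)$ and $1\le L\le R/2$ imply $L\le CR^{1-s}$.
\end{theorem}

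\begin{proof}
Otherwise there is a sequence of such pairs $(R,L)$ with $R^s/\mu\to\infty$. Let $\cA$ be the algebra of sequences of matrices $X$ for which $(\ad q)^mX$ is bounded for each $m$. It is stable under $\ad q$ and under adjoints. By lemma \ref{smooth} it contains $p_j$ and $V$, and both $V-\sum u_jp_j$ and $V^*-\sum\bar u_jp_j$ lie in $L^{-1}\cA$. In particular $[V^*,p_j]\in L^{-1}\cA$. Since $Q/R=q/L$, induction in \eqref{rec} gives $p_{j,i}\in L^{-1}\cA$ for all $i\ge1$. Therefore
\begin{equation}\label{twisted}
\mu^{-1}\Big(\nabla_{\zdz}-\sum_jR(u_j/z-\bar u_jz)\hat p_j\Big)=\mu^{-1}\zdz-q+b(z),
\end{equation}
where all coefficients of the Laurent series $b$ lie in $\cA$.

By the theorem of Levelt and Turrittin (see e.g.\ \cite{Sa}), after a ramification $y=z^{1/e}$ each $H_j$ has a lattice which is stable under $z^s\nabla_{\zdz}$, and for some $j$ the reduction modulo $y$ has an eigenvalue $\gamma\ne0$. The rescaled sum of these lattices is stable under $z^s$ times the operator \eqref{twisted}, and the reduction has the eigenvalue $\gamma R^s/\mu$. It lies between $y^K\C[[y]]^n$ and $y^{-K}\C[[y]]^n$ for a fixed $K$.

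Diagonalize $q$ by unitary matrices. Let $\mathbf k$ be an ultrapower of $\C$ along the sequence, and let $\cO$ be the valuation ring of classes of bounded sequences. Our lattices are subspaces of a fixed finite-dimensional space, and their stability involves only finitely many coefficients of $b$. So they define a stable lattice over $\mathbf k$. By lemma \ref{valuation} the class of $\gamma R^s/\mu$ is integral over $\cO$, hence bounded. This is a contradiction.
\end{proof}

\section{Stokes structure and the semi-simple case}\label{c4}

In this chapter and the next we assume $s=0$ and $l\ge2$. For $l=1$ theorem \ref{reduction} is trivial, since then $\Omega(H)=\Omega(H_1)$. We first restate what we need from \cite[chapter 8]{HS}, and then estimate the flat sections.

Let $E=\bigoplus E_j$ be the space of multivalued flat sections of $H^{reg}=\bigoplus H_j$, and let $u$ act on $E_j$ by $u_j$. Directions $\xi$ are taken in the universal cover of $S^1$, and $-\xi$ means $e^{i\pi}\xi$. Put $d(\xi)=\min_{i\ne j}|\Im(u_{ij}/\xi)|$, and call $\xi$ singular if $d(\xi)=0$. For nonsingular $\xi$ there is a unique isomorphism $\iota_\xi$ from $E$ to the flat sections of $H$ such that $\iota_\xi e^{-u/z}$ is asymptotic to \eqref{formal} on the closed half plane $|\arg(z/\xi)|\le\pi/2$. It is locally constant in $\xi$ and has the following properties.
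\begin{itemize}
\item[(a)] If $\xi$ and $\xi'$ differ by less than $\pi$, the diagonal blocks of $\iota_\xi^{-1}\iota_{\xi'}$ are identities. For $i\ne j$, its block $(i,j)$ vanishes unless $e^{u_{ij}/z}$ decays on the intersection of the two half planes.
\item[(b)] $P(\iota_\xi v,\iota_{-\xi}\tilde v)=P_E(v,\tilde v)$ for a nondegenerate block diagonal form $P_E$ on $E$.
\item[(c)] Let $c_\xi$ be the complex conjugation of flat sections, transported to $E$ by $\iota_\xi$. Real structure and Stokes structure are compatible iff all $c_\xi$ are block diagonal. Then they all equal the real structure of $H^{reg}$. For compatibility it suffices that, for one $\xi$ with $\xi$ and $i\xi$ nonsingular, and for both signs,
\begin{equation}\label{criterion}
(c_{\pm\xi})_{ij}=0\qquad\text{whenever }\pm\Re(u_{ij}/\xi)>0 .
\end{equation}
\end{itemize}
Indeed, \eqref{criterion} says that the Stokes filtrations in the directions $\pm\xi$ are real. Their common splittings over the two half circles are then real, and these determine the Stokes filtrations in all directions.

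For $R\in\Omega(H)$ we express flat sections of $H^R$ in the basis $\omega$ and put
$$\Phi(z)=u/z+\bar uz,\qquad F_\xi(z)=\iota_\xi\,e^{-R\Phi(z)}:E\longrightarrow\C^n,\qquad\varphi(z)=1/z+\bar z .$$
Note that $\Re\Phi=\Re(u\varphi)$, that $|\varphi(z)|=|z|+1/|z|$, and that $\Phi(z)=2\Re(u/z)$ for $|z|=1$. Write $\mathrm{cj}$ for the conjugation of $\C^n$. Then
\begin{equation}\label{PandC}
P_E=F_\xi(z)^{tr}F_{-\xi}(-z),\qquad\quad
e^{R\Phi(z)}c_\xi e^{-R\Phi(z)}=F_\xi(z)^{-1}\circ\mathrm{cj}\circ F_\xi(z)\quad(|z|=1).
\end{equation}

\begin{lemma}\label{dichotomy}
There are $\varepsilon_0$ and $C$, depending only on $n$, with the following property. Let $R\in\Omega(H)$ and $|V-D|+|Q|/R\le\varepsilon$ for a normal matrix $D=\sum u_je_j$ with spectral projectors $e_j$. Let $\mathcal D$ be a set of directions which meets every arc of length $\pi/4$ and on which $d(\xi)\ge d>0$. Suppose $\varepsilon\le\varepsilon_0d$.
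\begin{enumerate}
\item For $\xi\in\mathcal D$ and $z\in(0,1]\xi$, the projectors of the splitting $\C^n=\bigoplus F_\xi(z)E_j$ differ from the $e_j$ by at most $C\varepsilon/d$.
\item Fix $\xi_1\in\mathcal D$ and $z_1=\xi_1/2$. Give $E$ the \emph{adapted norm}, for which the $E_j$ are orthogonal and $F_{\xi_1}(z_1)$ is isometric on each $E_j$. Then
$$|F_\xi(z)^{\pm1}|\le Ce^{C\varepsilon R/|z|}$$
for all $\xi\in\mathcal D$ within the angle $4\pi$ of $\xi_1$ and all $z\in(0,1]\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove part 1 on the larger set $Z_\xi=\{0<|z|\le1\mid\Re(\xi\varphi(z))\ge2\}$. The map $\varphi$ is a homeomorphism from the punctured closed unit disc onto $\{|\varphi|\ge2\}$. So $Z_\xi$ is the union of the curves $z(x)$, $x\in\R$, given by $\xi\varphi(z(x))=a+ix$ with $a\ge2$. They lie in the half plane of $\xi$. Write $z(x)=\rho e^{i\theta}$. Then $|d\theta/dx|\le1/|\varphi|$. Moreover $(1/\rho-\rho)|d\log\rho/dx|=|x|/|\varphi|$ and $(1/\rho-\rho)^2=|\varphi|^2-4\ge x^2$. Hence $|d\log z/dx|\le2|z|$.

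Along such a curve a flat section therefore satisfies
$$dv/dx=R\big(G(x)+G_1(x)\big)v,\qquad|G_1|\le4\varepsilon,$$
where $G$ is a combination of the $e_j$ with hermitian part $\sum d_je_j$, $d_j=-\Im(u_j/\xi)$. Number the blocks so that the $d_j$ increase. Let $0\ne v\in\iota_\xi E_j$. It grows like $e^{Rd_jx}$, up to powers of $|x|$, as $x\to\pm\infty$.

Put $v_+=\sum_{i>j}e_iv$, $v_-=v-v_+$ and $\eta=32\varepsilon/d\le1$. Where $|v_+|=\eta|v_-|$, the derivative of $\log(|v_+|/|v_-|)$ is at least $R(d-16\varepsilon/\eta)>0$. So the cone $|v_+|\ge\eta|v_-|$ is invariant for increasing $x$. Inside it, the derivative of $\log|v_+|$ is at least $R(d_{j+1}-d/4)>Rd_j$. Hence $v$ is never in this cone. The same argument for decreasing $x$ bounds $\sum_{i<j}e_iv$. We obtain $|v-e_jv|\le2\eta|v|$ on $Z_\xi$, which gives part 1.

For $v\in E_j$, the differential equation now shows that
$$|\zdz(e_jF_\xi v)|\le C\varepsilon R|z|^{-1}|e_jF_\xi v|\qquad\text{on }Z_\xi .$$
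The set $Z_\xi$ contains the ray $(0,1]\xi$ and the arc $|z|=1/4$, $|\arg(z/\xi)|\le\pi/3$. We can go from $z_1$ to $z$ along a ray, a bounded number of such arcs, and another ray. On the overlap of two arcs, $F_\xi v$ is the $j$-th component of $F_{\xi'}v$ in the splitting for $\xi$, by (a). By part 1 their norms agree up to a factor $2$. Integration gives part 2.
\end{proof}

\begin{theorem}\label{semisimple}
There is a constant $C_n$ with the following property. If $H$ is semi-simple of rank $n$ and $\Omega(H)$ contains intervals of length $C_n/\delta$ arbitrarily far out, then real structure and Stokes structure are compatible.
\end{theorem}

\begin{proof}
Let the length be $2L$, with $L\delta$ large. All constants depend only on $n$. By lemma \ref{apriori} there are arbitrarily large $R\in\Omega(H)$ with $|V-D|\le C/L$ and $|[Q,V]|\le CR/L^2$. The off-diagonal part of $Q$ with respect to $D$ is at most $|[Q,D]|/\delta$. Since $p_j$ is symmetric and $Q$ is skew, $\tr(Qp_j)=0$. The resolvent integral gives $|p_j-e_j|\le C/(L\delta)$, which bounds the diagonal entries $\tr(Qe_j)$. Together,
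$$|Q|\le\frac{CR}{L^2\delta}+\frac{C|Q|}{L\delta}.$$
So $|V-D|+|Q|/R\le\varepsilon$ with $\varepsilon=C/L$.

Let $d=\delta/(10n^2)$, and let $\mathcal D$ be the set of $\xi$ with $d(\xi)\ge d$ and $d(i\xi)\ge d$. Its complement in $S^1$ has measure less than $\pi/4$, so lemma \ref{dichotomy} applies. By \eqref{PandC}, $P_E$ and its inverse have adapted norm at most $Ce^{C\varepsilon R}$. As $\dim E_j=1$, the fixed vectors $v_j\in E_j$ with $P_E(v_j,v_j)=1$ satisfy $|v_j|^{\pm1}\le Ce^{C\varepsilon R}$. In this basis, \eqref{PandC} at $z=\pm\xi_1$ gives
$$|(c_{\pm\xi_1})_{ij}|\,e^{\pm2R\Re(u_{ij}/\xi_1)}\le Ce^{C\varepsilon R}.$$
The matrices $c_{\pm\xi_1}$ do not depend on $R$. If $L\delta$ is so large that $C\varepsilon<2d$, we obtain \eqref{criterion}.
\end{proof}

\section{Reduction to the regular singular pieces}\label{c5}

This chapter contains the proof of theorem \ref{reduction}. If $\dim E_j>1$, a bound for $P_E$ no longer controls the adapted norm. The substitute is the following lemma. For an invertible matrix $g$ we put $\|g\|=|g|+|g^{-1}|$.

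\begin{lemma}\label{semialg}
Let $G=\prod_jGL(n_j,\C)$, and let $\TT=(\R_{>0})^r$, regarded as a group of diagonal matrices. Let $G\times\TT$ act smoothly and semi-algebraically on a semi-algebraic submanifold $\cX$ of a euclidean space. For each rational $\vartheta>0$ there are $\varepsilon_1>0$, an exponent $m_0$, and constants $C(x)$ for $x\in\cX$, with the following property. Suppose that $\rho\ge1$, that $y=(g,\lambda)x$ satisfies $|y|\le\rho$, and that
\begin{equation}\label{almostunitary}
|X+X^*|\le\varepsilon_1(|X|+|T|)+\rho\,|(X,T)\cdot y|
\end{equation}
for all $(X,T)$ in the Lie algebra of $G\times\TT$. Then $\|g\|\le C(x)\rho^{m_0}\|\lambda\|^\vartheta$.
\end{lemma}

\begin{proof}
We use standard facts of semi-algebraic geometry \cite{BCR}. Let $\varepsilon_1=\min(1/2,\vartheta/r)$. Let $S(x,\rho)$ be the supremum of $\|g\|\|\lambda\|^{-\vartheta}$ over all $(g,\lambda)$ which satisfy the hypotheses, or $0$ if there are none. It suffices to show that $S$ is finite. For then it is semi-algebraic and nondecreasing in $\rho$, and the graphs of the functions $S(x,-)$ lie on plane curves of bounded degree, which gives $S(x,\rho)\le C(x)\rho^{m_0}$.

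Suppose $S(x,\rho)=\infty$. By curve selection there is a smooth semi-algebraic curve $(g,\lambda)$, parameterized by a half line, which satisfies the hypotheses and along which $\|g\|\|\lambda\|^{-\vartheta}\to\infty$. Put $X=\dot gg^{-1}$ and $T=\dot\lambda\lambda^{-1}$, so that $(X,T)\cdot y=\dot y$. Write $g=kb$ with $k$ unitary and $b$ upper triangular with positive diagonal. Then $X=\dot kk^{-1}+k\dot bb^{-1}k^{-1}$ and $|\dot bb^{-1}|\le|X+X^*|$. So \eqref{almostunitary} yields
$$\tfrac12|X+X^*|\le\varepsilon_1|T|+|\dot k|+\rho|\dot y| .$$
The left hand side bounds the derivative of $\log\|g\|$. The curves $k$ and $y$ are bounded and semi-algebraic, so they have finite length. The coordinates of $\lambda$ are eventually monotone, so $\int|T|\le r\log\|\lambda\|+O(1)$. Hence $\log\|g\|\le\vartheta\log\|\lambda\|+O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{reduction}]
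Fix the characteristic polynomial and suppose that no $L_0$ exists. Following the convention of chapter \ref{c3}, we take a sequence of counterexamples with $L_0=k$. By lemmas \ref{apriori} and \ref{Qsmall} we may assume that
$$|V-D|+|Q|/R\le\varepsilon\to0$$
for a fixed normal matrix $D=\sum u_je_j$. It is symmetric, so the $e_j$ are real. For each $k$ we identify $E_j$ with $\C^{n_j}$ independently of $R$, and we call the resulting norm on $E$ the fixed norm. Unless stated otherwise, $E$ carries the adapted norm. A number is called \emph{moderate} if it is at most $e^{o(R)}$. A function of $z$ is called moderate if it is at most $e^{o(R)/|z|}$, uniformly for $0<|z|\le1$. We proceed in five steps.

\medskip
\textbf{Step 1. Bounds on closed sectors.}
The singular directions cut the circle into $2m$ arcs. In the universal cover, call the arcs $S_\nu$, $\nu\in\Z$, and let $\zeta_\nu$ be the common end point of $S_\nu$ and $S_{\nu+1}$. Write $\iota_\nu$, $c_\nu$, $F_\nu$ for the objects attached to $S_\nu$, and put
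$$s_\nu=\iota_\nu^{-1}\iota_{\nu+1},\qquad J_\nu(z)=e^{R\Phi}s_\nu e^{-R\Phi}=F_\nu^{-1}F_{\nu+1},\qquad\tilde c_\nu(z)=e^{R\Phi}c_\nu e^{-R\Phi}\quad(|z|=1).$$
By (a), the block $(i,j)$ of $s_\nu-1$ vanishes unless $u_{ij}/\zeta_\nu$ is real and negative. So on the ray through $\zeta_\nu$
\begin{equation}\label{decay}
J_\nu(z)_{ij}=J_\nu(\zeta_\nu)_{ij}\exp\big(-R|u_{ij}|(|\varphi(z)|-2)\big).
\end{equation}

Fix $\xi_1\in S_0$, different from the midpoint, with $i\xi_1$ nonsingular. Apply lemma \ref{dichotomy} with $\mathcal D=\{\xi\mid d(\xi)\ge\sqrt\varepsilon\}$. The directions outside $\mathcal D$ lie within $o(1)$ of the singular ones. Along a circular arc of angle $\eta$, the differential equation changes $\log|F_\nu^{\pm1}|$ by at most $C\eta R/|z|$. Hence, for $0\le\nu\le2m$, the functions $F_\nu^{\pm1}$ are moderate on the closed sector over $S_\nu$.

It follows that $J_\nu(\zeta_\nu)$ and $P_E$ are moderate, and so is $\tilde c_\nu$ on $\overline{S_\nu}$. The same holds for the monodromy $F_0(z)^{-1}F_{2m}(e^{2\pi i}z)$ of $H^{reg}$. Write it as $e^{-2\pi iB}$, where $B$ is a polynomial in the monodromy and the eigenvalues of $B$ have real parts in $[0,1)$. By our convention, the coefficients of this polynomial and the eigenvalues of $B$ are at most $\log R$. So $B$ and $(z/R)^{\pm B}$ are moderate.

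\medskip
\textbf{Step 2. The monodromy data as a point of a fixed manifold.}
The formal sections of $H^{reg}$ are the $z^Bf(z)$ with $f$ in a lattice $W\subset E((z))$. By \eqref{GL} there is a lattice $\Lambda$ with $z^{n-1}\Lambda\subset W\subset\Lambda$ which is stable under $\zdz+B$. No two eigenvalues of $B$ differ by a nonzero integer. Therefore $\Lambda=\prod_iz^i\Lambda_i$ for an increasing family of subspaces $\Lambda_i\subset E$. Choose a set $I$ of $n^2$ integers which contains all $i$ with $\Lambda_i\ne\Lambda_{i-n+1}$. Then
\begin{equation}\label{W}
W=W_I\times\prod_{i\notin I}z^i\Lambda_i\qquad\text{for a subspace }W_I\subset\bigoplus_{i\in I}z^iE\cong E^{n^2}.
\end{equation}
At most $n+1$ of the $\Lambda_i$ are different. We list them, with repetitions if necessary, and put
$$x=\big(B,\ P_E,\ (\Lambda_i),\ W_I,\ (s_\nu,c_\nu,c_{\nu+1})_{0\le\nu<2m}\big).$$
Subspaces are represented by their orthogonal projectors. Then $x$ is independent of $R$, and it lies in a product $\cX$ of vector spaces and Grassmannians which is independent of $k$.

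The group $G=\prod GL(E_j)$ acts on $\cX$. Let $\TT$ be the group of tuples $\lambda=(\lambda_\nu)_{\nu\in\Z/2m}$ of positive block scalar matrices, where $\lambda_\nu$ conjugates the $\nu$-th triple and fixes everything else. Choose $g\in G$ such that the adapted norm of $v$ is the fixed norm of $gv$, and take $\lambda_\nu=e^{R\Phi(\zeta_\nu)}$. By step 1, $y=(g,\lambda)x$ is moderate. We identify $E$ with its image under $g$ in the next two steps. They will show that, uniformly in $(X,T)$,
\begin{equation}\label{key}
|X+X^*|\le\mathcal E,\qquad\text{where}\quad\mathcal E=o(1)(|X|+|T|)+e^{o(R)}\Delta,\quad\Delta=|(X,T)\cdot y| .
\end{equation}
The symbol $\mathcal E$ stands for any bound of this form.

\medskip
\textbf{Step 3. An approximate global endomorphism.}
Let $W_R=\{f(z/R)\mid f\in W\}$. Choose $K\le\log R$ such that $W$ lies between $z^KE[[z]]$ and $z^{-K}E[[z]]$. We measure Laurent polynomials in the $L^2$ norm of the unit circle. By \eqref{W}, $\mathrm{dist}(Xf,W)\le\Delta|f|$ for $f\in W$. Hence $\mathrm{dist}(Xf,W_R)\le R^{2K}\Delta|f|$ for $f\in W_R$.

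We have $W_R=\gamma E[[z]]$ for a block diagonal Laurent polynomial $\gamma$ which is unitary on the circle \cite[8.3]{PS}. Its exponents lie in $[-K,K]$, so $\gamma^{\pm1}$ is moderate. The coefficients of the polar part of $\gamma^{-1}X\gamma$ are at most $R^{2K}\Delta$ in operator norm. Remove this polar part and conjugate back by $\gamma$. The result $X^\flat(z)$ is block diagonal and preserves $W_R$. Put $Z(z)=(z/R)^BX^\flat(z)(z/R)^{-B}$. Since $|[X,B]|\le\Delta$, we get
\begin{equation}\label{ZX}
|Z(z)-X|\le e^{o(R)/|z|}\Delta .
\end{equation}

Consider the sector around $\zeta_\nu$ which is bounded by the rays through the midpoints of $S_\nu$ and $S_{\nu+1}$. On its part in the unit disc define
$$Y(z)=F(z)\big(Z(z)+T_\nu\big)F(z)^{-1}-\sum_jT_{\nu,j}\,e_j ,$$
where $F=F_\nu$ on one half, $F=F_{\nu+1}$ on the other half, and $T_\nu$ acts on $E_j$ by the real number $T_{\nu,j}$. The piecewise holomorphic function $F(z)(z/R)^B$ is single valued, so $Y$ is well defined. For fixed $k$, the matrix $F(z)(z/R)^B\gamma(z)$ and its inverse are bounded near $0$, because \eqref{formal} respects the lattices. Thus $Y$ is bounded. Extend it to $\PP^1$ by $Y(z)=\overline{Y(1/\bar z)}$.

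\medskip
\textbf{Step 4. All jumps of $Y$ are at most $\mathcal E$.}
On the ray through a midpoint only $T_\nu$ changes. The jump is $o(1)|T|$ by part 1 of lemma \ref{dichotomy}.

On the ray through $\zeta_\nu$ the jump is $F_\nu[Z+T_\nu,J_\nu]F_{\nu+1}^{-1}$. We have $|[X+T_\nu,J_\nu(\zeta_\nu)]|\le\Delta$, and this commutator has no diagonal blocks. Also $[Z-X,J_\nu]=[Z-X,J_\nu-1]$. By \eqref{decay} and \eqref{ZX} the jump is at most
$$\Delta\exp\big(o(R)/|z|-R\delta(|\varphi(z)|-2)\big)\le e^{o(R)}\Delta .$$

Now let $z$ lie on the unit circle, in the half of $S_\nu$ next to $\zeta_\nu$; the half of $S_{\nu+1}$ is treated in the same way. As the $e_j$ are real, \eqref{PandC} shows that the jump is
$$Y-\overline Y=F_\nu\,[Z+T_\nu,\tilde c_\nu]\,\tilde c_\nu\,F_\nu^{-1}.$$
By \eqref{ZX} we may replace $Z$ by $X$. The block $(i,j)$ of $\tilde c_\nu(z)$ is a constant times $e^{2R\Re(u_{ij}/z)}$, and for $i\ne j$ the exponent is strictly monotone on $S_\nu$. If $i=j$, or if the exponent decreases away from $\zeta_\nu$, then the block $(i,j)$ of $[X+T_\nu,\tilde c_\nu(z)]$ is bounded by its value at $\zeta_\nu$, hence by $\Delta$. Otherwise we compare with the far end of $S_\nu$, where $\tilde c_\nu$ is moderate, and find $|\tilde c_\nu(z)_{ij}|\le e^{-cR}$ on our half. Such a block contributes $o(1)(|X|+|T|)$ to the jump.

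So $Y$ is bounded, it is holomorphic off a fixed finite union of rays and the circle, and its jumps are at most $\mathcal E$. For fixed points $z_2,z_3$ off this contour, Cauchy's formula with the integrable kernel $(z-z_2)^{-1}-(z-z_3)^{-1}$ gives $|Y(z_2)-Y(z_3)|\le\mathcal E$. We apply this to $z_1$, $1/\bar z_1$ and $-z_1$. Up to errors $\mathcal E$, the matrix $Y(z_1)$ is real and equal to $Y(-z_1)$.

By part 1 of lemma \ref{dichotomy} and \eqref{ZX}, again up to such errors,
$$Y(z_1)=F_0(z_1)XF_0(z_1)^{-1},\qquad Y(-z_1)=F_m(-z_1)XF_m(-z_1)^{-1}.$$
From \eqref{PandC} and $|X^{tr}P_E+P_EX|\le\Delta$ we get $|Y(z_1)^{tr}+Y(-z_1)|\le\mathcal E$. Therefore $|Y(z_1)+Y(z_1)^*|\le\mathcal E$. Finally, $F_0(z_1)$ is an isometry up to a factor $1+o(1)$. This proves \eqref{key}.

\medskip
\textbf{Step 5. Conclusion.}
Let $c_0=\min_{i\ne j}|\Re(u_{ij}/\xi_1)|$, so that $0<c_0\le\delta$. We have $\|\lambda\|\le e^{CR}$, where $C$ depends only on the $u_j$. Apply lemma \ref{semialg} with $\vartheta<c_0/(2C)$ and a moderate $\rho$; by our convention $C(x)\le\log R$. We obtain
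$$\|g\|^2\le e^{c_0R}\qquad\text{for large }k.$$
So $\tilde c_0(\xi_1)$ and $\tilde c_m(-\xi_1)$ have fixed norm at most $e^{c_0R+o(R)}$. The blocks in \eqref{criterion} then have fixed norm at most $e^{-c_0R+o(R)}$. By our convention a nonzero block has fixed norm at least $1/\log R$. Hence \eqref{criterion} holds, and real structure and Stokes structure are compatible.

It follows that $F_\nu$ identifies $\widehat{(H^{reg})^R}$ with $\widehat{H^R}$ on the full sector from $0$ to $\infty$, including the lattices at both ends and compatibly with $\tau$ and $P$ \cite[lemma 8.7 and (9.5)]{HS}. The adapted norm of $s_\nu$ is at most $e^{\delta R+o(R)}$, and $|\varphi|\ge2$. Therefore, on a small fixed sector around the ray through $\zeta_\nu$,
$$|F_{\nu+1}F_\nu^{-1}-1|=|F_\nu(J_\nu-1)F_\nu^{-1}|\le e^{-cR|\varphi(z)|}.$$
This follows from step 1 for $|z|\le1$, and then by means of $\tau$ for $|z|\ge1$.

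Interpolate between $F_\nu$ and $F_{\nu+1}$ with cutoff functions of $\arg z$, away from $\pm\xi_1$. This identifies $\widehat{(H^{reg})^R}$ with the trivial bundle equipped with an operator $\bar\partial-\alpha$, where $\alpha$ tends to $0$ uniformly on $\PP^1$. The Cauchy transform on $\PP^1$ is bounded in the supremum norm. So a Neumann series gives a holomorphic frame $\Xi=1+o(1)$, and $(H^{reg})^R$ is pure. Its hermitian form has the matrix $\Xi(z_1)^{tr}\overline{\Xi(-1/\bar z_1)}=1+o(1)$, so it is polarized. The same then holds for the orthogonal summands $H_j^R$. Thus for large $k$ we do not have a counterexample.
\end{proof}

\section{Mixed TERP-structures}\label{c6}

The last ingredient of theorem \ref{main} is that purity cannot be lost and regained infinitely often in case 4. The point of the following result is that the regular singular pieces need not be pure for any $R$. Then the exponentially small Stokes terms decide.

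\begin{theorem}\label{nonosc}
Suppose that $s=0$, that real structure and Stokes structure are compatible, and that all $\beta_j$ vanish. Then $H^R$ is pure either for all large $R$ or for no large $R$.
\end{theorem}

We need a ring of functions which do not oscillate. Let $\cL$ be the $\C[R]$-module spanned by the Laplace transforms of the functions $x^\alpha(\log x)^k\psi(x)$. Here $\alpha>-1$ is real, $k\ge0$ is an integer, and $\psi:[0,\infty)\to\C$ is real analytic, also at $0$, and of polynomial growth. Let $\cR$ be the set of functions $f$ which are holomorphic and polynomially bounded on some half plane $\Re R>R_0$ and have the following property: for each $a$ there is a finite sum $\sum_ie^{-a_iR}g_i(R)$, with $a_i\ge0$ and $g_i\in\cL$, which differs from $f$ by $O(e^{-aR})$ on the real axis.

\begin{lemma}\label{ring}
$\cR$ is a ring which contains $\log R$ and $R^\alpha$ for all real $\alpha$. A nonzero element of $\cR$ has no large real zeros.
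\end{lemma}

\begin{proof}
Scaling the variable of integration to $[0,1]$ shows that the convolution of two functions $x^\alpha(\log x)^k\psi(x)$ is a finite sum of such functions. So $\cL$ and $\cR$ are rings. Taking $\psi=1$ we get $R^\alpha$ and $\log R$.

An element of $\cL$ is a power of $R$ times the Laplace transform of one such finite sum. This sum is real analytic on $(0,\infty)$ and has a convergent expansion at $0$. Unless it vanishes identically, the expansion has a leading term. By Watson's lemma, every nonzero element of $\cL$ is thus asymptotic to some $cR^\alpha(\log R)^k$ with $c\in\C^*$.

Let $0\ne f\in\cR$. By the Phragm\'en--Lindel\"of principle there is $a$ such that $f$ is not $O(e^{-aR})$ on the real axis. Approximate $f$ up to $O(e^{-(a+1)R})$ by a sum with different $a_i$ and nonzero $g_i$. The sum is not empty, and its smallest $a_i$ is at most $a$. The corresponding term dominates the other terms and the error.
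\end{proof}

\begin{proof}[Proof of theorem \ref{nonosc}]
We use $B$, $W$ and $J_\nu$ from chapter \ref{c5}, and a fixed norm on $E$. By \cite[(9.5)]{HS}, the global sections of $\widehat{H^R}$ are the $\iota_\nu e^{-R\Phi}z^B\phi_\nu(z)$, where the $\phi_\nu$ are holomorphic $E$-valued functions on the sectors which satisfy two conditions. On the singular rays, $\phi_\nu=G_\nu\phi_{\nu+1}$ with $G_\nu=z^{-B}J_\nu z^B$. At $0$ and $\infty$, the $\phi_\nu$ have asymptotic expansions in the lattices of $\widehat{(H^{reg})^R}$. These lattices are $R^{-B}W_R$ and its image under $\tau$. As $B$ has real eigenvalues, they are given by linear equations whose coefficients are polynomials in $\log R$ and real powers of $R$.

On the ray $z=\zeta_\nu e^x$, the block $(i,j)$ of $G_\nu-1$ is $e^{-2R|u_{ij}|\cosh x}$ times an exponential polynomial in $x$, and the diagonal blocks vanish. So for complex $R$ with large real part, $z^k(G_\nu-1)$ is $O(e^{-2\delta\Re R})$ in $L^1\cap L^\infty$ for each $k\in\Z$. The Riemann boundary value problem with the jumps $G_\nu$ then has an invertible solution $\Xi$ with $\Xi(\infty)=1$, given by the Neumann series of the Cauchy operator on $L^2$ of the rays (see \cite{FIKN}). If $l=1$, we put $\Xi=1$. The coefficients of the expansions of $\Xi-1$ at $0$ and $\infty$ are moments of $(G_\nu-1)\Xi$ along the rays. They are bounded and holomorphic in $R$, and the $m$-th term of their series is $O\big((Ce^{-2\delta\Re R})^m\big)$.

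We claim that these coefficients lie in $\cR$. The $m$-th term is a finite sum of integrals
$$\int_{\R^m}\exp\Big(-2R\sum_ia_i\cosh x_i\Big)\prod_{i\le m}g_i(x_i)\prod_{i<m}\frac1{\zeta^{(i)}e^{x_i}-\zeta^{(i+1)}e^{x_{i+1}}}\ dx$$
with $a_i>0$, exponential polynomials $g_i$ and singular directions $\zeta^{(i)}$. A boundary value is taken when $\zeta^{(i)}=\zeta^{(i+1)}$. In the coordinates $w_i=\sinh(x_i/2)$ the integral becomes
$$e^{-2R\sum a_i}\,\big\langle\mathsf D,\ \psi(w)\,e^{-4R\sum a_iw_i^2}\big\rangle .$$
Here $\psi$ is real analytic on $\R^m$ and all its derivatives have polynomial growth. The distribution $\mathsf D$ is a product of $m'<m$ factors $(w_i-w_{i+1}\pm i0)^{-1}$ in independent linear forms, so it is homogeneous of degree $-m'$. In polar coordinates with $r^2=4\sum a_iw_i^2$, the pairing equals
$$\int_0^\infty e^{-Rr^2}r^{m-m'-1}\psi_1(r)\,dr .$$
The function $\psi_1(r)$ is the value of a fixed distribution on the ellipsoid $r=1$ on the function $\psi(r\,\cdot)$. It is real analytic on $\R$ and of polynomial growth. Separating its even and odd parts and substituting $x=r^2$, we see that the pairing lies in $\cL$. This proves the claim.

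For a global section, $\Xi^{-1}\phi$ is a Laurent polynomial whose degrees are bounded independently of $R$. So the global sections which vanish at $0$ are the solutions of a finite linear system with coefficients in $\cR$. Since $\widehat{H^R}$ has degree zero \cite[lemma 3.3]{HS}, it is trivial iff this system has only the zero solution. Now apply lemma \ref{ring} to the minors.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For part 1, apply theorem \ref{ramified} to the interval $[a,\min(b,3a)]$. For large $a$ the minimum must be $b$, and the bound follows. Part 2 is contained in theorems \ref{reduction} and \ref{semisimple}.

In part 3 we may assume $b-a\ge2L_0$. Theorem \ref{reduction} gives $[a+L_0,b-L_0]\subset\Omega(H_j)$, and proposition \ref{regsing} gives $b-L_0\le e^{\ell_j}(a+L_0)$.

In part 4, suppose that $\Omega(H)$ is unbounded. By theorem \ref{nonosc}, $H^R$ is pure for all large $R$. The signature of $h$ is then constant, so $\Omega(H)$ contains a half line. By theorem \ref{reduction} every $H_j$ induces a nilpotent orbit. By \cite[theorem 6.6]{HS}, a regular singular TERP-structure with this property induces polarized mixed Hodge structures. So $H$ is mixed, contrary to the hypothesis.
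\end{proof}

\section{Examples and remarks}\label{c7}

We give one example for each of the first three cases of theorem \ref{main}. Tensor products and symmetric powers of TERP-structures commute with rescaling and with the extension to $\PP^1$. In particular, $H\otimes H$ and $\mathrm{Sym}^2H$ are pure and polarized wherever $H$ is pure with a definite form of either sign.

\begin{proposition}
For all $n\ge2$ and $\beta>0$ there is a regular singular TERP-structure of rank $n$ with $\beta_1=\beta$ such that $\Omega(H)$ contains intervals $(a,e^{\ell_1}a)$ with $a$ arbitrarily large.
\end{proposition}

\begin{proof}
Let $v=(1,i)^{tr}/\sqrt2$ and $\gamma>0$. In the unitary basis $v,\bar v$ put $U=\left(\begin{smallmatrix}0&\alpha\\0&0\end{smallmatrix}\right)$ and $Q=\mathrm{diag}(q,-q)$. This pair satisfies \eqref{conn}. The equations \eqref{ode} become $\alpha'=(1+2q)\alpha$ and $q'=2\alpha^2$. They are solved by
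$$2\alpha=\gamma/\cos\gamma t,\qquad1+2q=\gamma\tan\gamma t\qquad\big(|t|<\pi/(2\gamma)\big).$$
Let $H'$ be the TERP-structure at $t=0$. In the basis $z^{-1/2}v$, $z^{1/2}\bar v$ its connection matrix is constant, with eigenvalues $\pm i\gamma/2$. So radial transport by the factor $e^{4\pi/\gamma}$ preserves the lattice, and $\Omega(H')$ is invariant under this factor. The eigenvalues of the monodromy have the absolute values $e^{\pm\pi\gamma}$. For $H=\mathrm{Sym}^{n-1}H'$ we find $\beta_1=\pi\gamma\sqrt{(n^3-n)/3}$, hence $\ell_1=\pi/\gamma$.
\end{proof}

For case 2 we quote \cite[(11.10)]{IN}, in the interpretation given at the end of \cite[chapter 10]{HS}. There are semi-simple TERP-structures $H'$ of rank two which, in a suitable normalization, fail to be pure exactly at points $R_k=\pi k+O(\log k)$, and whose form is definite elsewhere. Then $H=\mathrm{Sym}^2H'$ is semi-simple, and $\Omega(H)$ is the complement of the points $R_k$. So $H$ is not mixed, and by theorem \ref{nonosc} it belongs to case 2. The components of $\Omega(H)$ have mean length $\pi$.

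\begin{proposition}
There is a TERP-structure with $s=1/2$ such that $\Omega(H)$ contains intervals $[R,R+c\sqrt R]$ with a fixed $c>0$ and $R$ arbitrarily large.
\end{proposition}

\begin{proof}
Let $U_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $Q_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Give $\C^2\oplus\C^2$ the standard hermitian form and the real structure $(x,y)\mapsto(\bar y,\bar x)$. In a real orthonormal basis, $U_0\oplus U_0^{tr}$ and $Q_0\oplus(-Q_0^{tr})$ satisfy \eqref{conn}. Let $H'$ be the corresponding TERP-structure. It has slope $1/2$, because $U_0$ is nilpotent and $\tr(U_0Q_0)\ne0$. The same holds for $H=H'\otimes H'$.

The values of $R$ for which $H'^R$ is not pure form a discrete set \cite[corollary 4.5]{HS}. For each $R$ the twistor is an orthogonal sum of two bundles of rank two, which are exchanged by $\tau$. Their determinants do not depend on $R$, because $U_0$ and $Q_0$ have trace zero. So $h$ is definite wherever $H'^R$ is pure, and $H^R$ is polarized there. It remains to show that the lengths $\Delta t$ of the maximal $t$-intervals of purity are not $o(R^{-1/2})$. Suppose that they are.

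On each of these intervals, \eqref{ode} holds for the first summand, with respect to $\pm h$. Traces of words in $U$, $U^*$ and $Q$ are meromorphic in $t$, since an analytic family of bundles on $\PP^1$ which is generically trivial has local meromorphic trivializations (see \cite{Sa}). Hence $\tr Q=0$ and $\tr(UQ)=R$ everywhere. In a moving unitary basis, $U=\left(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}q&b\\b&-q\end{smallmatrix}\right)$ with $a,b>0$ and $ab=R$. Put $I=(q+\frac12)^2-a^2+b^2$. Then
$$a'=(1+2q)a,\qquad q'=2a^2+2b^2,\qquad I'=2b^2,\qquad I(0)=1/4 .$$
As long as $I\ge0$ we have $b^2\le I+R$, and so $I'\le2(I+R)$. Thus the meromorphic function $I$ is finite, positive and increasing for all $t\ge0$. On each bounded interval of purity in this range, $b$ is bounded, so $q$ increases from $-\infty$ to $\infty$ and $a\to\infty$ at the ends.

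Take such an interval far out. Let $t_0$ be its point with $q=-1/2$, and put $R=e^{t_0}$ and $M=\max(I(t_0),R)$. Then $b(t_0)^2\ge M$, so $a(t_0)\le R/\sqrt M$. As the interval is short, $I\le2M$ on it. From $a'\le2a\sqrt{2M+a^2}$ we get
$$\Delta t\ge\int_{R/\sqrt M}^\infty\frac{da}{2a\sqrt{2M+a^2}}=\frac{\operatorname{arsinh}(\sqrt2M/R)}{2\sqrt{2M}} .$$
Our assumption forces $M/R\to\infty$. Hence $M=I(t_0)$ and $\sqrt M\,\Delta t\to\infty$.

Where $b\ge a$ we have $|q+\frac12|\le\sqrt{2M}$ and $I'\le q'$. Where $b<a$ we have $I'\le2e^t$. So the increase of $I$ on the interval is at most $2\sqrt{2M}+4R\,\Delta t=o(M\Delta t)$. Summing the increments of $\log I$ over the intervals gives $\log I=o(t)$. This contradicts $I(t_0)/e^{t_0}\to\infty$.
\end{proof}

\textbf{Remarks:}
\begin{enumerate}
\item The three examples show that the additional hypotheses in parts 2 and 3 of corollary \ref{cor} cannot be dropped.
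\item The number $L_0$ is obtained by contradiction and is not explicit. Whether it can always be taken of the form $C_n/\delta$, as in the semi-simple case, is left open. So is the optimality of the exponent $1-s$ for slopes $s\ne1/2$.
\end{enumerate}

\end{document}
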